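# Instance-Optimal Identity Testing under Communication Constraints and Limited Shared Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players who each hold one sample from an unknown distribution send $\ell$ bits apiece to a referee, who must decide whether that distribution equals a reference $q$ or is $\varepsilon$-far from it. The optimal number of players was known for the worst-case reference. We determine it for every reference, message length, amount of shared randomness and error probability, up to an arbitrarily small relative change in $\varepsilon$. The $2/3$-quasinorm of $q$, which governs centralized testing, is joined by the $1/2$-quasinorm when communication is limited, and by the $2/5$-quasinorm when shared randomness is limited too. For public-coin protocols with constant error and $\varepsilon<1/2$, we also determine the number of players up to absolute constants with no change in $\varepsilon$.

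## I. Introduction

A goodness-of-fit test compares data with a known model. When the data are spread over many devices with little bandwidth, each device must decide which features of its observation to report. The best choice depends on the model, and so does the number of devices required.

We work in the setting of Acharya, Canonne and Tyagi [2]. Each of $n$ players holds one sample from an unknown distribution $p$ on $[k]$ and sends $\ell$ bits to a referee. The referee must distinguish $p=q$ from $d_{\rm TV}(p,q)>\varepsilon$. For $2^\ell\le k$ and constant error, the main theorem of [2] gives a public-coin protocol with $O(k/(2^{\ell/2}\varepsilon^2))$ players. Private-coin protocols need $\Theta(k^{3/2}/(2^\ell\varepsilon^2))$ players. Later work found the tradeoff for $s$ shared random bits [3], and showed that sequential interaction does not improve the public-coin bound [4].

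These bounds are tight for the uniform reference, but can be far too large for others. The dependence on $q$ is raised as a question in [2], where an upper bound is obtained by replacing $k$ with an effective support size. That bound is not tight in general. We address the following question:

> *For a given reference $q$, how many players are needed with $\ell$-bit messages, $s$ shared random bits and error probability $\delta$?*

### A. Main results

Assume $k\ge2$ and $q_1\ge\dots\ge q_k$. Let $n^*(q,\varepsilon,\delta,\ell,s)$ be the least number of players in a simultaneous message passing (SMP) protocol for this problem. Here $s=0$ means private coins and $s=\infty$ means public coins. Throughout,
$$L=2^\ell,\qquad t=\ln(1/\delta),\qquad w=1-q_1,\qquad \|v\|_r=\Big(\sum_x v_x^r\Big)^{1/r}.$$
Let $K\ge1$ be the least index with $\sum_{x>K}q_x\le\varepsilon$, and put $q^{(\varepsilon)}=(q_2,\dots,q_K)$. This vector may be empty. Define
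$$\Psi(v)=t\|v\|_1+\sqrt t\,\|v\|_{2/3}+\Big(\sqrt{\frac tL}+\frac tL\Big)\|v\|_{1/2}+\frac{\sqrt t\,\|v\|_{2/5}}{L\sqrt{1+\delta2^s}},
\qquad N(\varepsilon)=\frac t\varepsilon+\frac{\Psi(q^{(\varepsilon)})}{\varepsilon^2}.$$

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. For all $q$, $\ell\ge1$, $s\in\{0,1,\dots,\infty\}$, $\delta\in(0,1/3]$, $\xi\in(0,1/2]$ and $\varepsilon>0$ with $(1+\xi)\varepsilon\le1-q_k$,*
$$c\,\xi^{C}\,N\big((1+\xi)\varepsilon\big)\ \le\ n^*(q,\varepsilon,\delta,\ell,s)\ \le\ C\,\xi^{-2}\,N\big((1-\xi)\varepsilon\big).$$
*For $s=\infty$, the lower bound also holds for sequentially interactive protocols.*

The quantity $1-q_k$ is the largest possible distance from $q$. For constant $\delta$, the rate is
$$\frac1\varepsilon+\frac1{\varepsilon^2}\left(\|q^{(\varepsilon)}\|_{2/3}+\frac{\|q^{(\varepsilon)}\|_{1/2}}{2^{\ell/2}}+\frac{\|q^{(\varepsilon)}\|_{2/5}}{2^{\ell+s/2}}\right).$$
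Taking $q$ uniform recovers the communication-constrained testing bounds of [1]–[4]. Table I gives other cases. For $q_x\propto x^{-2}$ and one-bit messages, the effective-support bound of [2] gives at best $\varepsilon^{-3}$ with public coins and $\varepsilon^{-7/2}$ with private coins.

**Table I.** Optimal number of players for constant $\delta$. The unconstrained column was known. In the first two rows, $\varepsilon$ is below a small constant.

| Reference | Unconstrained | Public coins, $\ell=1$ | Private coins, $\ell=1$ |
|---|---|---|---|
| uniform | $\sqrt k/\varepsilon^2$ | $k/\varepsilon^2$ | $k^{3/2}/\varepsilon^2$ |
| $q_x\propto x^{-2}$, $k\ge1/\varepsilon$ | $\varepsilon^{-2}$ | $\varepsilon^{-2}\ln^2(1/\varepsilon)$ | $\varepsilon^{-5/2}$ |
| $q_x\propto x^{-1}$, $\varepsilon$ fixed | $k^{(1-\varepsilon)/2+o(1)}$ | $k^{1-\varepsilon+o(1)}$ | $k^{3(1-\varepsilon)/2+o(1)}$ |

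Our second result removes the slack $\xi$ in the setting of the main theorem of [2]. Let $f(a,\mu)=a\sqrt{\mu/(a+\mu)}$, and for real $n>0$ let
$$V(n)=\sup\left\{\sum_{x\ge2}f\Big(q_x,\frac{z_x+L^{-1/2}}n\Big)\ :\ z\ge0,\ \ \sum_{x\ge2}z_x\min(z_x,nq_x)\le1\right\}.$$

**Theorem 2.** *For all $q$, $\ell\ge1$ and $0<\varepsilon<1/2$, up to absolute constant factors,*
$$n^*(q,\varepsilon,1/12,\ell,\infty)\ \asymp\ \inf\Big\{n>0:\ V(n)+\sqrt{w/n}+1/n\le\varepsilon\Big\}.$$

A different formula is necessary here, because $n^*\asymp N(\varepsilon)$ is false. Take $q=(1-\varepsilon,\varepsilon/d,\dots,\varepsilon/d)$, for which $N(\varepsilon)=t/\varepsilon$. The choice $z=0$ gives $V(n)\ge\varepsilon-n\sqrt L\,\varepsilon^2/(2d)$, so Theorem 2 yields $n^*\gtrsim(d/\sqrt L)^{2/3}/\varepsilon$.

We do not determine the complexity at the exact distance for general $s$ or vanishing $\delta$. In those cases Theorem 1 is what we prove.

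### B. Proof techniques

*The protocol.* Where [2] hashes the alphabet, we subsample it. The shared seed selects a set of symbols according to importance weights computed from $q$, and each player monitors at most $L-1$ of them. The missing mass may be concentrated on a few symbols or spread over many, so we test at all scales, following Levin's work investment strategy [12, Section 8.2.4].

*The lower bounds.* We cut the alphabet into cells and move nearly all of the movable mass in a cell onto one symbol. For interactive protocols we adapt the posterior-mean argument of [4]. With few shared coins, the perturbation must also lie in a subspace that the protocol observes poorly, as in [1], [3]. We use the random walk of Lovett and Meka [14] to find perturbations in this subspace that are valid, sub-Gaussian and nearly as far from $q$ as possible.

*The exact distance.* For Theorem 2, the players merge light symbols into cells. If a cell has the right total mass, then $p$ and $q$ must overlap inside it. A weighted version of the same protocol certifies this overlap.

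### C. Related prior work

Valiant and Valiant [17] introduced instance-optimal identity testing and the truncated $2/3$-quasinorm; see also [5], [7], [10]. Their bounds match up to a constant factor inside $\varepsilon$. The optimal worst-case dependence on $\delta$ in centralized testing is given in [11].

Canonne [8] asked for a centralized characterization at the exact distance. Zhang [19] gives one for all $\delta$, and reviews several earlier solutions for constant $\delta$. The functional $V$ is a distributed counterpart of the hiding capacity in [19]. Our lower bound for Theorem 2 uses the same kinds of perturbation as that line of work: random signs, random supports and a deterministic tilt. Per-symbol exponential moment bounds, similar in role to our Lemma 5, also appear in [19].

Under communication constraints, Chen, Kairouz and Özgür [9] found that the $1/2$-quasinorm governs pointwise estimation in $\ell_2$ loss. Vuursteen [18] treats uniformity testing with many samples per player. Under local privacy, Berrett and Butucea [6] give testing bounds that depend on the reference. We know of no earlier matching bounds for general references under communication constraints.

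### D. Organization

Sections II and III fix the notation and the model. Sections IV and V prove the upper and lower bounds of Theorem 1. Section VI proves Theorem 2. Three technical lemmas are proved in the Appendix.

## II. Notation and preliminaries

The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide absolute constants. We write $v(A)=\sum_{x\in A}v_x$, and $e_x$ for the point mass at $x$. Recall that
$$d_{\rm TV}(p,q)=\sum_x(q_x-p_x)_+=\sum_x(p_x-q_x)_+.$$
We call $p$ *far* if this exceeds $\varepsilon$. With $\mathrm H^2(p,q)=\sum_x(\sqrt{p_x}-\sqrt{q_x})^2$ and natural logarithms, $\mathrm H^2\le\mathrm{KL}\le\chi^2$.

For a channel $W$ with $L$ outputs, let $(Wa)_y=\sum_xW(y\mid x)a_x$. For vectors supported on the support of $q$, put
$$|a|_q^2=\sum_x\frac{a_x^2}{q_x},\qquad \langle a,a'\rangle_W=\sum_y\frac{(Wa)_y(Wa')_y}{(Wq)_y},\qquad |a|_W^2=\langle a,a\rangle_W,$$
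omitting terms with zero denominator. The next lemma restates the operator and trace bounds of [1], [4].

**Lemma 3.** *We have $|a|_W\le|a|_q$. If $a^1,a^2,\dots$ are nonzero vectors with disjoint supports, then $\sum_j|a^j|_W^2/|a^j|_q^2\le L$.*

*Proof.* By Cauchy–Schwarz, $(Wa)_y^2\le(Wq)_y\sum_xW(y\mid x)a_x^2/q_x$, which gives the first claim. Also $(Wa^j)_y^2/|a^j|_q^2\le\sum_{x\in\operatorname{supp}a^j}q_xW(y\mid x)^2$. The right sides sum over $j$ to at most $(Wq)_y$, which gives the second. ∎

## III. The setup: protocols and shared randomness

The players receive independent samples from $p$. In an $s$-coin SMP protocol, the players and the referee all see a seed $U$ uniform on $[2^s]$. For $s=\infty$, the seed is an arbitrary random variable independent of the samples.

Player $i$ passes its sample through a channel $W_i$ with $L$ outputs, chosen as a function of $U$, and sends the output $Y_i$. Private randomness is absorbed in $W_i$. In a sequentially interactive protocol, $W_i$ may also depend on $Y_1,\dots,Y_{i-1}$. As in [2], everyone knows $q$.

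The referee applies a randomized rule to the transcript $(U,Y_1,\dots,Y_n)$, whose law we denote by $P_p$. It must accept $q$, and reject each far $p$, with probability at least $1-\delta$.

## IV. Identity testing by importance sampling

We solve a weighted problem, since the weights will be needed in Section VI.

**Proposition 4.** *Let $B$ be a nonempty set of symbols with $q_x>0$, let $a_x>0$ for $x\in B$, and put $v_x=a_x^2q_x$. For every $\gamma>0$ there is an $\ell$-bit, $s$-coin SMP protocol with $O(\Psi(v)/\gamma^2)$ players that, with probability at least $1-\delta$, accepts $q$ and rejects any given $p$ with*
$$\sum_{x\in B}a_x(q_x-p_x)_+\ge\gamma.$$

We may assume that $S=2^s$ is finite, since the last term of $\Psi$ is dominated by the first for large $s$. Let $\pi$ be the average of the five probability vectors on $B$ proportional to $q_x$, $v_x$, $v_x^{2/3}$, $v_x^{1/2}$ and $v_x^{2/5}$. Then
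$$q_x\le5\pi_x,\qquad v_x\le(5\pi_x)^{1/r}\|v\|_r\quad\text{for }r\in\{1,\tfrac23,\tfrac12,\tfrac25\}.\tag{1}$$

### A. A protocol for one scale

Fix $\tau>0$ and $\eta\in(0,1]$. We first detect those $p$ for which
$$D=\{x\in B:\ a_x(q_x-p_x)\ge\tau\pi_x\}\quad\text{satisfies}\quad\pi(D)\ge\eta.\tag{2}$$
The referee scores each monitored symbol using the following lemma, proved in Appendix A.

**Lemma 5.** *There is an absolute constant $C_1\ge1$ such that the following holds. Let $b\ge1$, $y>0$, $\kappa\in(0,1]$ and $\kappa^2\lambda\ge C_1(b\sqrt y+b^{3/2}y)$. There is a randomized function $F$ of $X\sim\mathrm{Poi}(\mu)$, defined without knowledge of $\mu$, such that:*

1. *$\mathbb E e^{F}\le e^y$ if $\mu=\lambda$;*
2. *$\mathbb E e^{-F}\le e^y$ for every $\mu\ge0$;*
3. *$\mathbb E e^{-F}\le e^{y-by}$ if $\mu\le(1-\kappa)\lambda$.*

Set $m=\lceil\delta S\rceil$, $b=48/\eta$, and
$$\rho_x=\min\Big\{1,\frac{128}\eta\Big((t+L)\pi_x+\frac1m\Big)\Big\},\qquad y_x=\frac{t\pi_x}{\rho_x},\qquad\kappa_x=\frac{\tau\pi_x}{a_xq_x}.$$
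Call $x$ *active* if $\kappa_x\le1$. Every element of $D$ is active. Put $\nu_x=0$ for inactive $x$, and otherwise
$$\nu_x=\frac{C_1(b\sqrt{y_x}+b^{3/2}y_x)}{\kappa_x^2q_x}=C_1\big(b\sqrt{y_x}+b^{3/2}y_x\big)\frac{v_x}{\tau^2\pi_x^2}.\tag{3}$$

Roughly, symbol $x$ is selected with probability $\rho_x$ and is then monitored by $\nu_x$ players. The next lemma, proved in Appendix B, makes this selection with only $S$ seeds. It is a weighted form of the usual existence argument for dispersers; see [16].

**Lemma 6.** *There are sets $A_1,\dots,A_S\subseteq B$ such that:*

1. *for every $u$, $\ y(A_u)\le5t$ and $\nu(A_u)\le2\sum_x\rho_x\nu_x+3t\max_{x:\rho_x<1}\nu_x$, where an empty maximum is $0$;*
2. *for every $D\subseteq B$ with $\pi(D)\ge\eta$, all but at most $2\delta S$ values of $u$ satisfy $y(A_u\cap D)\ge\eta t/4$.*

> **Algorithm 1: the test at scale $(\tau,\eta)$**
>
> 1. Sort the active symbols of $A_U$ by decreasing $\nu_x$, and cut the list into groups of $L-1$ symbols, the last possibly smaller. Let $\nu_g$ be the largest $\nu_x$ in group $g$.
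> 2. Assign $\lfloor3\nu_g\rfloor$ players to group $g$. Each reports which symbol of the group it saw, or that it saw none.
> 3. For each $g$, the referee draws $N_g\sim\mathrm{Poi}(\nu_g)$. If some $N_g>3\nu_g$, it accepts. Otherwise it reads the first $N_g$ messages of each group and keeps each report of $x$ with probability $\nu_x/\nu_g$.
> 4. From the count of $x$, it computes the score $F_x$ of Lemma 5 with parameters $b$, $y_x$, $\kappa_x$ and $\lambda=\nu_xq_x$. It rejects if $\sum_xF_x>6t$.

The message format in Step 2 is the one used for simulation in [2].

**Lemma 7.** *Algorithm 1 uses $O(\eta^{-3/2}\tau^{-2}\Psi(v))$ players. It errs with probability at most $4\delta$ on $q$ and on each $p$ satisfying (2).*

*Proof.* For active $x$ we have $\kappa_x^2q_x\le5\pi_x$ and $y_x\ge t\pi_x$. Hence $\nu_x\ge t+2\pi_x^{-1/2}$, and so $e^{-\nu_x}\le\delta\pi_x$. Since $\Pr[N_g>3\nu_g]\le e^{-\nu_g}$, Step 3 stops early with probability at most $\delta$. At this cost we may pretend that each group has unlimited players. The counts are then independent $\mathrm{Poi}(\nu_xp_x)$ variables given $U$.

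If $p=q$, Lemmas 5 and 6 give $\Pr[\sum F_x>6t]\le e^{5t-6t}=\delta$. If (2) holds, then outside a $2\delta$ fraction of the seeds,
$$\Pr\Big[\sum F_x\le6t\Big]\le e^{6t+5t-b\eta t/4}=\delta.$$

It remains to count the players. Because the list is sorted, $\sum_g\nu_g\le\max_x\nu_x+\nu(A_U)/(L-1)$. By Lemma 6, the number of players is at most a constant times
$$\max_x\nu_x+\frac tL\max_{x:\rho_x<1}\nu_x+\frac1L\sum_x\rho_x\nu_x.\tag{4}$$
Put $\Lambda=\eta^{-3/2}\tau^{-2}$ and use (1) and (3). If $\rho_x=1$, then $y_x=t\pi_x$, so
$$\nu_x\lesssim\Lambda\big(\sqrt t\,\|v\|_{2/3}+t\|v\|_1\big).$$
If $\rho_x<1$, then $y_x\le t/(t+L)$, so
$$\nu_x\lesssim\Lambda\sqrt{t/(t+L)}\,\|v\|_{1/2}.$$
Finally,
$$\rho_x\nu_x\lesssim\frac1{\tau^2}\Big(\frac{\sqrt{t\rho_x}\,v_x}{\eta\,\pi_x^{3/2}}+\frac{t\,v_x}{\eta^{3/2}\pi_x}\Big)
\lesssim\Lambda\,\pi_x\Big(\sqrt{t(t+L)}\,\|v\|_{1/2}+\sqrt{t/m}\,\|v\|_{2/5}\Big).$$
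As $m\ge(1+\delta S)/2$, these three bounds show that (4) is $O(\Lambda\Psi(v))$. ∎

### B. Combining the scales

*Proof of Proposition 4.* For $i\ge1$ let $\tau_i=2^i\gamma/8$, $\eta_i=2^{-i}/i^2$ and $\delta_i=\delta/(8i^2)$. Run Algorithm 1 with these parameters for every $i$, on disjoint players and with the same seed. Reject if any run rejects. Only finitely many runs have an active symbol, and the others need no players.

Let $\phi_x=a_x(q_x-p_x)_+/\pi_x$. If (2) fails at every scale, then
$$\sum_x\pi_x\phi_x\le\tau_1+\sum_{i\ge1}\tau_i\,\pi\{\phi\ge\tau_i\}\le\frac\gamma4+\frac\gamma8\sum_{i\ge1}i^{-2}<\gamma.$$
So every $p$ that must be rejected satisfies (2) at some scale, and the error is at most $4\sum_i\delta_i\le\delta$.

Replacing $\delta$ by $\delta_i$ multiplies $\Psi$ by $O(i^2)$. The total number of players is therefore $O(\gamma^{-2}\Psi(v)\sum_ii^52^{-i/2})=O(\Psi(v)/\gamma^2)$. ∎

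The heaviest symbol is tested separately, by players who report whether their sample is $1$. By the Chernoff bound,
$$O\big(t(w+\gamma)/\gamma^2\big)\ \text{ players distinguish }p=q\text{ from }p_1\le q_1-\gamma\text{ with error }\delta.\tag{5}$$

*Proof of the upper bound in Theorem 1.* Let $B$ be the index set of $v=q^{((1-\xi)\varepsilon)}$, and let $\gamma=\xi\varepsilon/2$. The symbols outside $B\cup\{1\}$ contribute at most $(1-\xi)\varepsilon$ to $\sum_x(q_x-p_x)_+$. So a far $p$ has $q_1-p_1\ge\gamma$ or $\sum_{x\in B}(q_x-p_x)_+\ge\gamma$.

Apply (5) and, if $B\neq\emptyset$, Proposition 4 with $a_x=1$, each with error $\delta/2$. Since $w\le\|v\|_1+\varepsilon$, this takes $O(\xi^{-2}N((1-\xi)\varepsilon))$ players. ∎

*Remark.* The players are deterministic given the seed. The sets in Lemma 6 come from the probabilistic method, and we do not give an explicit construction.

## V. Optimality of the protocol

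Fix a correct protocol with $n$ players. Put $\varepsilon'=(1+\xi)\varepsilon$ and $v=q^{(\varepsilon')}$, and write $a\gtrsim_\xi b$ for $a\ge c\,\xi^Cb$. We show that $n\gtrsim_\xi$ each term of $N(\varepsilon')$.

If $\bar P$ is any mixture of laws $P_p$ with $p$ far, data processing gives
$$\min\{\mathrm{KL}(\bar P\|P_q),\mathrm{KL}(P_q\|\bar P)\}\ge(1-2\delta)\ln\frac{1-\delta}\delta\gtrsim t.\tag{6}$$

### A. Two fixed alternatives

Let $a=(1+\xi/2)\varepsilon/(1-q_k)$, so that $a\le\min(3\varepsilon,1-\xi/3)$. The distribution $(1-a)q+ae_k$ is far and dominates $(1-a)q$. Hence $\delta\ge(1-a)^n(1-\delta)$, which gives
$$n\gtrsim\xi t/\varepsilon.\tag{7}$$

Next suppose $w>4\varepsilon$. The even symbols and the odd symbols each have mass at least $w/2$. Moving mass $2\varepsilon$ proportionally from one class to the other gives a far $p$ with $\chi^2(p\|q)\le16\varepsilon^2/w$. By (6), $n\gtrsim tw/\varepsilon^2$. Using (7) when $w\le4\varepsilon$, we obtain in all cases
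$$n\gtrsim_\xi t\|v\|_1/\varepsilon^2.\tag{8}$$

### B. A family of perturbations

Assume that $v=(q_2,\dots,q_K)$ is nonempty. Fix $r\in\{\frac23,\frac12,\frac25\}$ and $h=\lceil68/\xi\rceil$. Define the nonincreasing function
$$g(x)=\min\{q_x,\ \varepsilon'q_x^r/\|v\|_r^r\},$$
with $g(x)=0$ for $x>k$. Then $\sum_{x\ge2}g(x)\ge\varepsilon'$. This is clear if the second term attains the minimum for all $2\le x\le K$. Otherwise $g(x)=q_x$ for all $x\ge K$, and $\sum_{x\ge K}q_x>\varepsilon'$ by the minimality of $K$.

If $g(2)>\varepsilon'/h^2$, then $\|v\|_r\le h^5q_2\le h^5\|v\|_1$. In that case (8) already covers the terms of $\Psi$ that involve $\|v\|_r$. So assume $g(2)\le\varepsilon'/h^2$. Then
$$h\sum_{j\ge1}g(jh)\ge\sum_{x\ge h}g(x)\ge(1-1/h)\varepsilon'.$$

For each $j$ with $g(jh)>0$, define the *cell* $C_j=\{(j-1)h+1,\dots,jh\}$ and
$$\pi_j=\frac{g(jh)}{\sum_ig(ih)},\qquad\gamma_j=\Big(1-\frac1h\Big)^2\frac{\varepsilon'\pi_j}h,\qquad\theta_j=\frac{h^2\gamma_j^2}{q_{jh}}.$$
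The preceding inequality gives $\gamma_j\le(1-1/h)q_{jh}$ and $\pi_j\le2h\,q_{jh}^r/\|v\|_r^r$. Therefore
$$\theta_j\le\kappa\,\pi_j^{2-1/r},\qquad\text{where }\kappa=(2h)^{5/2}\varepsilon'^2/\|v\|_r.\tag{9}$$

Let $z\ge0$ be a vector on the union of the cells that sums to $1$ on each cell. Define
$$p^z_x=q_x+\gamma_j(hz_x-1)\quad\text{for }x\in C_j,$$
and $p^z_x=q_x$ elsewhere. This is a distribution, and $p^z\ge q/h$.

Let $\sigma(z)=\sum_j\pi_j|C_j\cap\operatorname{supp}z|$. Counting only the symbols with $z_x=0$, we get
$$d_{\rm TV}(p^z,q)\ge\Big(1-\frac1h\Big)^2\Big(1-\frac{\sigma(z)}h\Big)\varepsilon'>\varepsilon\qquad\text{whenever }\sigma(z)\le32.\tag{10}$$

### C. Public-coin and interactive protocols

In this subsection the protocol may be sequentially interactive. Choose $Z_j\in C_j$ uniformly and independently, and let $p^Z$ correspond to the indicator vector of the chosen symbols. It is far by (10). Write $p^Z=q+\sum_j\Delta_j$, where $\Delta_j$ is supported on $C_j$, has mean zero, and satisfies $|\Delta_j|_q^2\le\theta_j$. Put $\theta=\max_j\theta_j$.

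Note that $\mathrm{KL}(Wp\|Wp')\le h|p-p'|_W^2$ whenever $p'\ge q/h$. Under $P_q$ the channels are independent of $Z$. The chain rule and Lemma 3 thus give
$$\mathbb E_Z\,\mathrm{KL}(P_q\|P_{p^Z})\le h\sum_i\sum_j\mathbb E|\Delta_j|_{W_i}^2\le hnL\theta.\tag{11}$$

Now draw the samples from $p^Z$, and let $\bar P$ be the law of the transcript. Let $I_j$ be the mutual information between $Z_j$ and the transcript. Conditioning on the other, independent, coordinates of $Z$ can only increase it. The distribution $p^Z-\Delta_j\ge q/h$ depends only on those coordinates, so
$$I_j\le\mathbb E\,\mathrm{KL}(P_{p^Z}\|P_{p^Z-\Delta_j})\le h\sum_i\mathbb E|\Delta_j|_{W_i}^2.$$
Applying Lemma 3 to each realization gives $I_j\le hn\theta_j$ and $\sum_jI_j\le hnL\theta$.

Let $\bar\Delta_{ij}=\mathbb E[\Delta_j\mid U,Y_1,\dots,Y_{i-1}]$. Its norm $|\bar\Delta_{ij}|_q$ is at most $\sqrt{\theta_j}$ times the $\ell_1$ distance between the posterior and the prior of $Z_j$. Pinsker's inequality gives $\mathbb E|\bar\Delta_{ij}|_q^2\le2\theta_jI_j$.

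Given the past, $Y_i$ has law $W_i(q+\sum_j\bar\Delta_{ij})$. Hence
$$\mathrm{KL}(\bar P\|P_q)\le\sum_{i,j}\mathbb E|\bar\Delta_{ij}|_q^2\le2n\sum_j\theta_jI_j\le2hn^2\min\Big\{\sum_j\theta_j^2,\ L\theta^2\Big\}.\tag{12}$$

By (9), $\sum_j\theta_j^2\le\kappa^2$ when $r=2/3$, and $\theta\le\kappa$ when $r=1/2$. Combining (6), (11) and (12),
$$n\gtrsim_\xi\frac1{\varepsilon^2}\Big(\sqrt t\,\|v\|_{2/3}+\big(\sqrt{t/L}+t/L\big)\|v\|_{1/2}\Big).$$
With (7) and (8), this proves the lower bound for $s=\infty$, including its interactive form.

### D. Limited shared randomness

Take $r=2/5$, so that $\theta_j\sqrt{\pi_j}\le\kappa$. We use the following form of the Lovett–Meka walk [14], proved in Appendix C.

**Lemma 8.** *Let $E\subseteq\mathbb R^d$ be a subspace of codimension $b$, let $z^0\in(0,1)^d$, and let $h>0$. There is a random $z\in[0,1]^d\cap(z^0+E)$ whose expected number of coordinates in $(0,1)$ is at most $b+d/h$, and such that for all $\phi\in\mathbb R^d$,*
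$$\mathbb E\langle\phi,z-z^0\rangle^2\le h\|\phi\|_2^2,\qquad\mathbb E e^{\langle\phi,z-z^0\rangle}\le e^{h\|\phi\|_2^2/2}.$$

**Lemma 9.** *Suppose a private-coin SMP protocol with $n'$ players rejects $q$ with probability at most $\alpha$, and rejects every far $p$ with probability at least $1/3$. Then $\ln\frac1{36\alpha}\le28h^3(n'L\kappa)^2$.*

*Proof.* Put $\lambda=n'L\kappa$, and let $j(x)$ be the index of the cell containing $x$. Define a positive semidefinite matrix on the union of the cells by
$$M_{xx'}=h^2\gamma_{j(x)}\gamma_{j(x')}\sum_i\langle e_x,e_{x'}\rangle_{W_i}.$$
Since $M_{xx}\le\theta_{j(x)}\sum_iq_x|e_x|_{W_i}^2$, Lemma 3 gives $\sum_x\sqrt{\pi_{j(x)}}\,M_{xx}\le\lambda$.

*The subspace.* For an integer $a\ge0$, let level $a$ consist of the $d_a$ cells with $2^{-a-1}<\pi_j\le2^{-a}$. Let $M_a$ be the corresponding principal submatrix, and let $b_a$ count its eigenvalues above $\lambda2^{-a/2}$. Then
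$$\sum_a2^{-a}d_a\le2,\qquad\sum_a2^{-a}b_a\le\frac1\lambda\sum_a2^{-a/2}\operatorname{tr}M_a\le\sqrt2.$$
Let $E_a$ consist of the vectors on level $a$ that sum to zero on each cell and are orthogonal to these $b_a$ eigenvectors. Let $Q_a$ be the orthogonal projection onto $E_a$, and put $Q=\sum_aQ_a$ and $\tilde M=QMQ$.

We have $\|M^{1/2}Q_a\|_{\rm op}^2\le\lambda2^{-a/2}$, and $Q_a$ has rank at most $hd_a$. Thus
$$\|\tilde M\|_F^2\le2\sum_{a\le a'}\|Q_aMQ_{a'}\|_F^2\le2\sum_{a\le a'}hd_a\lambda^22^{-(a+a')/2}\le14h\lambda^2.$$

*The prior.* Apply Lemma 8 independently on each level, with subspace $E_a$ and with all coordinates of $z^0$ equal to $1/h$. Put $\zeta=z-z^0$. On level $a$, at most $d_a$ coordinates equal $1$, and on average at most $2d_a+b_a$ lie in $(0,1)$. Hence
$$\mathbb E\sigma(z)\le\sum_a2^{-a}(3d_a+b_a)<8,\qquad\mathbb E\|\tilde M\zeta\|_2^2\le14h^2\lambda^2.$$
The event $\mathcal G=\{\sigma(z)\le32,\ \|\tilde M\zeta\|_2^2\le56h^2\lambda^2\}$ therefore has probability at least $1/2$. Let $\bar P$ be the mixture of the laws $P_{p^z}$ conditioned on $\mathcal G$. By (10), the protocol rejects under $\bar P$ with probability at least $1/3$.

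*The second moment.* Let $z'$ be an independent copy of $z$. Then
$$\mathbb E_{P_q}\frac{P_{p^z}P_{p^{z'}}}{P_q^2}=\prod_i\big(1+\langle p^z-q,p^{z'}-q\rangle_{W_i}\big)\le e^{\zeta^{\top}\tilde M\zeta'},$$
because the factors are nonnegative. Dropping the restriction on $z'$ and using Lemma 8,
$$\mathbb E_{P_q}(\bar P/P_q)^2\le4\,\mathbb E\big[\mathbf 1_{\mathcal G}\,e^{h\|\tilde M\zeta\|_2^2/2}\big]\le4e^{28h^3\lambda^2}.$$
By Cauchy–Schwarz, $1/9\le\alpha\,\mathbb E_{P_q}(\bar P/P_q)^2$. The lemma follows. ∎

*End of the proof of Theorem 1.* Let $S=2^s<\infty$. Select the $m=\lceil3\delta S\rceil\le S$ seeds on which $q$ is least likely to be rejected. Averaged over these seeds, $q$ is rejected with probability at most $\delta$. Any far $p$ is accepted with average probability at most $\delta S/m\le1/3$.

Run the protocol $100$ times with each selected seed, on fresh players, and reject if at least half of the runs reject. This is a private-coin protocol with $100mn$ players. By Markov's inequality, it rejects each far $p$ with probability at least $1/3$. By the Chernoff–Hoeffding bound, it rejects $q$ with probability at most
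$$(4\delta(1-\delta))^{50m}\le e^{-5mt},$$
where we used $4\delta(1-\delta)\le\delta^{1/10}$ for $\delta\le1/3$.

Since $\ln36<4mt$, Lemma 9 gives $mt\le28h^3(100mnL\kappa)^2$. As $m\le3(1+\delta S)$,
$$n\gtrsim_\xi\frac{\sqrt t\,\|v\|_{2/5}}{\varepsilon^2L\sqrt{1+\delta2^s}}.$$
This is the last term of $N(\varepsilon')$. ∎

## VI. Public-coin testing at the exact distance

In this section $s=\infty$ and $\delta=1/12$. Consider the condition
$$V(n)+\sqrt{w/n}+1/n\le\varepsilon.\tag{13}$$
We show that $n^*\lesssim n$ when (13) holds, and $n^*\gtrsim n$ when it fails. This proves Theorem 2.

Symbols with $q_x=0$ play no role in the constructions, and we omit them. The function $f$ is increasing in $\mu$ and satisfies
$$a-\frac{a^2}{2\mu}\le f(a,\mu)\le\min(a,\sqrt{a\mu}),\qquad f(a,\mu)\le a-\frac{a^2}{4\mu}\ \text{ if }a\le\mu.\tag{14}$$

### A. The protocol

Assume (13). If $w=0$, then (5) suffices, so let $w>0$. Put $\mu_*=1/(n\sqrt L)$, and for $x\ge2$ let
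$$\mu_x=\max\big\{\mu_*,\ \min(\omega^{2/3}q_x^{1/3},\ \omega^{1/2}q_x^{1/2})\big\},\qquad z_x=n(\mu_x-\mu_*).$$
By continuity we can choose $\omega>0$ so that $\sum_xz_x\min(z_x,nq_x)=1$. Both $\mu_x$ and $q_x/\mu_x$ are nonincreasing in $x$.

Let $\iota_x=\min(\sqrt{q_x\mu_x},\,q_x^2/\mu_x)$ and $\Gamma=\sum_{x\ge2}\iota_x$. When $z_x>0$, checking the cases $q_x\ge\omega$ and $q_x<\omega$ shows that $\mu_x\min(\mu_x,q_x)=\omega\iota_x$. Hence
$$1\le n^2\omega\Gamma.\tag{15}$$

*The cells.* Scan the symbols $2,3,\dots$ in order, closing a cell as soon as its sum of $q_y/\mu_y$ reaches $1/4$. A final interval may remain open, and it is not a cell.

Let $T=\{x\ge2:q_x<\mu_x/4\}$. Symbols $x\ge2$ outside $T$ form singleton cells. On each interval inside $T$, the sum of $q_y/\mu_y$ is at most $1/2$.

For a cell $C$ with last symbol $x=x(C)$, put
$$a_C=\frac{q_x}{q(C)},\qquad v_C=a_C^2\,q(C),\qquad g_C=\min(q_x,\sqrt{q_x\mu_x}).$$
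Since $q(C)\ge\max(q_x,\mu_x/4)$, we have $v_C\le4g_C^2/\mu_x$. The definition of $\mu_x$ gives $\mu_x\ge\mu_*$ and $\mu_x^2\ge\omega g_C$.

Moreover $g_C\le4\iota(C)$. Indeed, $g_C=\iota_x$ if $q_x\ge\mu_x$, and otherwise $\iota_y\ge q_x\cdot q_y/\mu_y$ for all $y\in C$. So $\sum_Cg_C\le4\Gamma$, and with (15),
$$\|v\|_{1/2}\le64\,n\sqrt L\,\Gamma^2,\qquad\|v\|_1\le\|v\|_{2/3}\le32\,\Gamma^{3/2}\omega^{-1/2}\le32\,n\Gamma^2.$$

Apply Proposition 4 with each cell treated as one symbol. It shows that $O(n)$ players suffice to reject, with error $1/24$, whenever
$$R:=\sum_Ca_C\big(q(C)-p(C)\big)_+\ge\Gamma/3.$$

*Correctness.* Inside a cell,
$$\sum_{y\in C}\min(p_y,q_y)\ge\min(p(C),q_{x(C)})\ge a_C\min(p(C),q(C)).$$
Summing over the cells gives
$$d_{\rm TV}(p,q)\le(q_1-p_1)_++q(T)-\sum_{C\subseteq T}q_{x(C)}+R.$$

Every $x\in T$ has $q_x\le1/n$. This follows from $\mu_x\le2/n$ if $z_x\le1$, and from the constraint on $z$ otherwise. So the first interval in $T$ contributes at most $1/(2n)$ to $\iota(T)$. Each later interval contributes at most $q_{x(C)}/2$, where $C$ is the preceding cell. In particular,
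$$\sum_{C\subseteq T}q_{x(C)}\ge\iota(T)-\frac1{2n}.$$

Outside $T$ we have $f(q_x,\mu_x)\ge\sqrt{q_x\mu_x/5}\ge\iota_x/3$. With (14), this gives
$$V(n)\ge q(T)-\frac{\iota(T)}2+\frac{\Gamma-\iota(T)}3.$$
By (13), every far $p$ therefore satisfies
$$(q_1-p_1)_++R>\frac\Gamma3+\sqrt{\frac wn}+\frac1{2n}.$$
Thus either $R\ge\Gamma/3$, or (5) detects $p$ with error $1/24$ and $O(n)$ players. Hence $n^*\lesssim n$. ∎

### B. The lower bound

Assume that (13) fails. We have $n^*\gtrsim1/\varepsilon$, by (7) for $\varepsilon\le1/3$ and trivially for larger $\varepsilon$. So we may assume that $n\varepsilon$ exceeds any fixed constant. Since $V(n)\le w$, the same is then true of $nw$.

Take a feasible $z$ witnessing the failure of (13). The symbols with $z_x>1$ have total mass at most $1/n$. Replace $z_x$ by $\max\{\min(z_x,1),\,q_x/w\}$, and put $\mu_x=(z_x+L^{-1/2})/n\le2/n$. Then
$$\sum_{x\ge2}z_x\min(z_x,nq_x)\le2,\qquad\sum_{x\ge2}f(q_x,\mu_x)+\sqrt{w/n}+2/n>\varepsilon.\tag{16}$$

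*The blocks.* Let $A=1024$, $T=\{x\ge2:q_x\le A\mu_x\}$ and $B=\{x\ge2:q_x>A\mu_x\}$. Put
$$G=\sum_{x\in B}\sqrt{q_x\mu_x}\ \ge\ q(B)/\sqrt{wn}.$$
We form two kinds of block, each with an independent random choice $Z_j$.

- *Cells.* Order $T$ by nonincreasing $\mu_x$. Cut it greedily, closing a cell once its mass reaches $400A\mu_x$, where $x$ is its first symbol. Keep any remainder as a last cell. In cell $C_j$, draw $Z_j$ from $q$ conditioned on $C_j$, and move the whole mass of the cell to $Z_j$. Put $\theta_j=q(C_j)$.
- *Pairs.* List the symbol $1$, followed by $B$ in nonincreasing order of $q_x\mu_x$, and split the list into consecutive pairs. If $x$ is the second symbol of a pair, move mass $16\sqrt{q_x\mu_x}$ within the pair in a uniformly random direction $Z_j$, as in [15]. This is at most half the mass of either symbol, and the total moved is at least $8G$. Put $\theta_j=|\Delta_j|_q^2$, where $\Delta_j$ is the change made.

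Write the result as $p^Z=q+\sum_j\Delta_j$. Each $\Delta_j$ has mean zero, and $\theta_j$ is at most a constant times the largest $\mu_x$ in block $j$.

Call a block *free* if all its symbols $x\ge2$ have $z_x\le L^{-1/2}$, and let $\mathcal F$ be the set of free blocks. We claim that
$$\theta:=\max_{j\in\mathcal F}\theta_j\lesssim\frac1{n\sqrt L},\qquad\sum_{j\notin\mathcal F}\theta_j^2\lesssim\frac1{n^2}.\tag{17}$$
The first bound is immediate. A non-free pair has $\theta_j\lesssim z_x/n$ for one of its symbols $x\in B$, and $z_x\le nq_x$ on $B$. The first cell has $\theta_j\lesssim1/n$. For any other non-free cell, the preceding cell $C$ has $z_x>L^{-1/2}$ throughout, so
$$\theta_j^2\lesssim q(C)\min_{x\in C}\mu_x\le\sum_{x\in C}q_x\mu_x\lesssim n^{-2}\sum_{x\in C}z_x\min(z_x,nq_x).$$
Summing and using (16) proves (17).

*The distance.* A closed cell has $\mathbb E\,q_{Z_j}\le\sum_{x\in C_j}q_x^2/(400A\mu_x)$, and the last cell has mass $O(1/n)$. So with probability at least $0.99$,
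$$\sum_{\text{cells}}q_{Z_j}\le\sum_{x\in T}\frac{q_x^2}{4A\mu_x}+O(1/n).\tag{18}$$

If $q(T)>3/4$, put $\tilde p^Z=p^Z$. On the event (18), its distance from $q$ is at least $\frac34q(T)-O(1/n)>1/2$.

Otherwise let $\beta=8q(T)/\sqrt{wn}$. Obtain $\tilde p^Z$ from $p^Z$ by moving mass $\beta$ proportionally from the complement of $T$ to $T$. Then $\chi^2(\tilde p^Z\|p^Z)\lesssim1/n$.

The excess of $\tilde p^Z$ over $q$ is $q(T)+\beta-\sum_{\text{cells}}q_{Z_j}$ on $T$, and at least $(8G-\beta)_+$ elsewhere. Also $\max(\beta,8G)\ge\beta/2+4G\ge G+3\sqrt{w/n}$. Apply (14), using $f(q_x,\mu_x)\le f(q_x,A\mu_x)$ on $T$. On the event (18) we get
$$d_{\rm TV}(\tilde p^Z,q)\ge\sum_{x\ge2}f(q_x,\mu_x)+3\sqrt{w/n}-O(1/n)>\varepsilon,$$
by (16) and because $nw$ is large.

*Indistinguishability.* Consider a public-coin SMP protocol with $n'$ players, and let $\bar P=\mathbb E_ZP_{p^Z}$. Replacing $p^Z$ by $\tilde p^Z$ changes this law by $O(\sqrt{n'/n})$ in total variation. It thus suffices to show that $d_{\rm TV}(\bar P,P_q)$ is small when $n'/n$ is a small constant.

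Let $\bar p_i=\mathbb E[p^Z\mid U,Y_1,\dots,Y_{i-1}]$. Let $e_{ij}$ be the expected squared Hellinger distance between the corresponding posterior of $Z_j$ and its prior. Then
$$\mathbb E\,\mathrm H^2(\bar p_i,q)\le4\sum_j\theta_je_{ij}.$$
Indeed, a cell contributes exactly $\theta_je_{ij}$. For a pair, use $\mathrm H^2\le\chi^2$ and the fact that the $\ell_1$ distance is at most $2\mathrm H$.

We bound $e_{ij}$ in two ways. First, $e_{ij}$ is the squared Hellinger distance between the joint law of $Z_j$ and the past, and the product of their marginals. Changing $Z_j$ changes $p^Z$ by at most $4\theta_j$ in $\mathrm H^2$. By convexity, data processing and subadditivity over the samples, $e_{ij}\le4n'\theta_j$.

Second, let $q'=q+\sum_{j\notin\mathcal F}\Delta_j$. Since $\mathrm H^2\le\mathrm{KL}$ and the $Z_j$ are independent,
$$\sum_{j\in\mathcal F}e_{ij}\le I(Z_{\mathcal F};U,Y_1,\dots,Y_{n'}\mid Z_{\mathcal F^c})\le\sum_{i'}\mathbb E\,\chi^2(W_{i'}p^Z\|W_{i'}q')\le n'L\theta.$$
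For the last step, the channels are independent of $Z$, and either kind of block satisfies
$$\mathbb E(W\Delta_j)_y^2\le\theta_j\sum_{x\in\text{block }j}q_xW(y\mid x)^2.$$
These bounds sum over $j\in\mathcal F$ to at most $\theta\,(Wq')_y$.

By (17), we conclude that
$$\Sigma:=\sum_i\mathbb E\,\mathrm H^2(W_i\bar p_i,W_iq)\lesssim n'^2\Big(\sum_{j\notin\mathcal F}\theta_j^2+L\theta^2\Big)\lesssim(n'/n)^2.$$

We finish with a weak form of the Hellinger chain rule [13]. Let $D_i=1-\sqrt{(W_iq)_{Y_i}/(W_i\bar p_i)_{Y_i}}$. Under $\bar P$ and given the past, $D_i$ has mean $\frac12\mathrm H^2(W_i\bar p_i,W_iq)$ and second moment at most twice that. So $\mathbb E\sum_iD_i^2\le\Sigma$ and $\mathbb E|\sum_iD_i|\le\Sigma/2+\sqrt\Sigma$. Moreover,
$$\Big(1-\prod_i(1-D_i)^2\Big)_+\le2\Big|\sum_iD_i\Big|+4\sum_iD_i^2.$$
This is trivial if some $|D_i|>1/2$, and otherwise follows from $\ln(1-D_i)\ge-D_i-D_i^2$.

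Taking expectations gives $d_{\rm TV}(\bar P,P_q)\le5\Sigma+2\sqrt\Sigma$. Hence a correct protocol has $n'\gtrsim n$. ∎

## Appendix

### A. Proof of Lemma 5

*A threshold statistic.* Fix $\lambda_0>0$ and put $z=\kappa^2\lambda_0$. Let $d$ be the total variation distance between $\mathrm{Poi}((1-\kappa)\lambda_0)$ and $\mathrm{Poi}(\lambda_0)$. The likelihood ratio is monotone, so $d$ is attained on an event $\{X\le j\}$ with $j\ge0$. Put
$$a=\Pr\nolimits_{\lambda_0}[X\le j],\qquad\psi=\mathbf 1\{X\le j\}-a,\qquad\varsigma=2a(1-a).$$
We claim that, for an absolute constant $c>0$,
$$d\ge c\min(z,1),\qquad d^2\ge cz\varsigma.\tag{19}$$

The Hellinger affinity of the two laws is $\exp(-\frac{\lambda_0}2(1-\sqrt{1-\kappa})^2)\le e^{-z/8}$. So $d\ge1-e^{-z/8}$ and $a\le1-d\le e^{-z/8}$. This proves the first inequality, and the second for $z\ge1$.

Now let $z<1$ and $j_0=\lfloor\lambda_0\rfloor$. For $\mu=(1-u)\lambda_0$ with $0\le u\le\kappa/2$,
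$$\ln\frac{\Pr_\mu[X=j_0]}{\Pr_{\lambda_0}[X=j_0]}\ge\lambda_0\big(u+\ln(1-u)\big)\ge-\lambda_0u^2\ge-\frac14.$$
Since $j_0$ is a mode, Chebyshev's inequality gives $\Pr_{\lambda_0}[X=j_0]\gtrsim\max(\lambda_0,1)^{-1/2}$. Integrating $\frac{d}{d\mu}\Pr_\mu[X\le j_0]=-\Pr_\mu[X=j_0]$ over this range of $\mu$ yields $d^2\gtrsim z\min(\lambda_0,1)$. As $1-a\le\min(\lambda_0,1)$, (19) follows.

*The score.* Put $R=\lceil8by/c^2\rceil$. Split $X$ at random into $2R$ independent $\mathrm{Poi}(\mu/(2R))$ variables. Apply the statistic with $\lambda_0=\lambda/(2R)$ to each, obtaining $\psi_1,\psi_1',\dots,\psi_R,\psi_R'$. Define
$$F=\beta\sum_{i=1}^R\psi_i\psi_i',\qquad\beta=\frac{2by}{Rd^2}.$$
For $C_1$ large, the hypothesis gives $(\kappa^2\lambda)^2\ge32b^2yR/c^2$, that is, $Rc^2z^2\ge8b^2y$. Together with (19) and the choice of $R$, this implies
$$\beta\le1/4,\qquad2R\beta^2\varsigma^2\le y.$$

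Let $\bar\psi=\mathbb E\psi_i$. Then $\mathbb E\psi_i^2\le\mathbb E|\psi_i|=\varsigma+(1-2a)\bar\psi\le\varsigma+|\bar\psi|$. Using $e^u\le1+u+u^2$ for $|u|\le1$,
$$\ln\mathbb E e^{\pm F}\le R\big(\pm\beta\bar\psi^2+2\beta^2\bar\psi^2+2\beta^2\varsigma^2\big).$$

If $\mu=\lambda$, then $\bar\psi=0$, which gives item 1. For every $\mu$ we get $\ln\mathbb E e^{-F}\le y-R\beta\bar\psi^2/2$, which gives item 2. If $\mu\le(1-\kappa)\lambda$, then $\bar\psi\ge d$, which gives item 3. ∎

### B. Proof of Lemma 6

Put each $x$ in each $A_u$ independently with probability $\rho_x$.

Fix a set $J$ of $m$ seeds. Say that $J$ *misses* $x$ if fewer than $m\rho_x/2$ of the sets $A_u$, $u\in J$, contain $x$. These events are independent over $x$, and impossible when $\rho_x=1$.

Put $\lambda=16mt/\eta$. When $\rho_x<1$, the Chernoff bound shows that $x$ is missed with probability at most $e^{-m\rho_x/8}\le e^{-\lambda\pi_x-16/\eta}$. Since $e^u-1\le ue^u$,
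$$\mathbb E\exp\big(\lambda\pi_x\mathbf 1\{x\text{ missed}\}\big)\le1+\lambda\pi_xe^{-16/\eta}\le e^{\lambda\pi_x\eta/4}.$$
So the missed symbols have $\pi$-mass at least $\eta/2$ with probability at most $e^{-\lambda\eta/4}=e^{-4mt}$.

There are at most $(e/\delta)^m\le e^{2mt}$ choices of $J$. Hence, with probability at least $8/9$, every $J$ misses mass less than $\eta/2$. On this event, for every $D$ with $\pi(D)\ge\eta$ and every $J$,
$$\frac1m\sum_{u\in J}y(A_u\cap D)\ge\sum_{x\in D\text{ not missed}}\frac{t\pi_x}2\ge\frac{\eta t}4.$$
Thus at most $m-1<\delta S$ seeds have $y(A_u\cap D)<\eta t/4$.

Next let $g$ be either $y$ or $\nu$, and put $g_*=\max_{x:\rho_x<1}g_x$. If $g_*=0$, then $g(A_u)=\sum_x\rho_xg_x$. Otherwise apply the exponential Markov inequality, with parameter $1/g_*$, to the terms with $\rho_x<1$. Since $e^u\le1+2u$ on $[0,1]$,
$$\Pr\Big[g(A_u)>2\sum_x\rho_xg_x+3tg_*\Big]\le\delta^3.$$
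For $g=y$ the threshold is at most $5t$, because $\sum_x\rho_xy_x=t$ and $y_*\le1$.

By Markov's inequality, more than $\delta S$ seeds violate item 1 with probability at most $2\delta^2\le2/9$. So some outcome has both properties. Replace $A_u$ by the empty set for each seed that violates item 1. ∎

### C. Proof of Lemma 8

Start a standard Brownian motion in $z^0+E$ at $z^0$. Whenever a coordinate reaches $0$ or $1$, freeze it, and continue along the subspace of $E$ on which all frozen coordinates vanish. There are at most $d$ such changes. Let $z$ be the position at time $h$.

The process is a bounded continuous martingale. Its covariation at time $u$ grows at rate $Q_u$, the orthogonal projection onto the current subspace. Since $Q_u\preceq I$, the Itô isometry and the exponential supermartingale give the two moment bounds.

The rank of $Q_u$ is nonincreasing, so
$$d\ge\mathbb E\|z-z^0\|_2^2=\mathbb E\int_0^h\operatorname{rank}Q_u\,du\ge h\,\mathbb E\operatorname{rank}Q_h.$$
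The number of unfrozen coordinates at time $h$ is at most $b+\operatorname{rank}Q_h$. ∎
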